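# Multi-solitons with logarithmic distances for the mass-critical gKdV equation: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all signs and all constants $d_k$ for which the quintic gKdV equation has a pure $K$-soliton with a common speed and distances $d_k\log t+O(1)$. Such solutions exist for every $K\ge3$. Previously only one configuration, with $K=3$, was known. We also prove, with no assumption on the trajectories, that there is no pure two-soliton with a common speed.

## 1. Results

We consider
$$u_t+(u_{xx}+u^5)_x=0\tag{1.1}$$
and its soliton $Q(x-t)$, where $Q(y)=(3/\cosh^22y)^{1/4}$. Put
$$m_0=\tfrac14\int Q,\qquad \kappa=12^{1/4}\int e^yQ^5,\qquad \alpha=\kappa/m_0^2 .$$

Let $K\ge2$ and $\sigma\in\{\pm1\}^K$. A *$K$-cluster with signs $\sigma$* is a solution $u\in C([t_0,\infty),H^1)$ such that, for some functions $x_k(t)$,
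$$\Big\|u(t)-\sum_k\sigma_kQ(\cdot-x_k(t))\Big\|_{H^1}\to0,\qquad x_{k+1}(t)-x_k(t)\to\infty\qquad(t\to\infty).$$
Any other common speed reduces to speed $1$ by scaling. The cluster has *logarithmic gaps* $d\in(0,\infty)^{K-1}$ if $x_{k+1}-x_k=d_k\log t+O(1)$ for all $k$.

### Known results

Martel [7] constructed multi-solitons with distinct speeds. For non-critical powers, Nguyen [10] constructed two-solitons with a common speed and a logarithmic gap. Jendrej [3] determined their signs and distance in the supercritical case. Both papers exclude (1.1).

For (1.1), Lan and Yuan constructed a two-bubble blow-up solution [5]. They then obtained the best previous result on clusters [6]: there is a $3$-cluster with signs $(+,-,-)$ and
$$x_k=t-(18-3k)\log t+\beta_k+O(t^{-1/16}).$$
Their formal analysis finds no other configuration, and they do not expect their approach to extend [6, Remark 1.2 and Appendix A].

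### New results

Let $s_k=\sigma_1+\dots+\sigma_k$, $s_0=0$ and $\tau_k=\sigma_k\sigma_{k+1}$. Define $F:\mathbb R^K\to\mathbb R^K$ by
$$F_k(v)=\sum_{l\le k}\Big(v_l+2\sigma_l\sum_{j<l}\sigma_jv_j\Big)=s_k^2v_1+\sum_{j=1}^{k-1}(s_k-s_j)^2(v_{j+1}-v_j).\tag{1.2}$$
Both expressions equal $\sum_{i,j\le k}\sigma_i\sigma_jv_{\min(i,j)}$. The map $F$ is triangular with unit diagonal, hence invertible.

If $s_K\neq0$, there is a unique $a\in\mathbb R^K$ with $a_{k+1}-a_k=d_k$ and $F_K(a)=0$. Put $f=F(a)$.

**Definition.** The pair $(\sigma,d)$ is *admissible* if $s_K\ne0$ and, for each $k<K$,
$$\text{either}\quad d_k=3\ \text{ and }\ \tau_kf_k>0,\qquad\text{or}\quad d_k>3\ \text{ and }\ f_k=0.$$

**Theorem 1 (existence).** Let $(\sigma,d)$ be admissible. Let $\beta\in\mathbb R^K$ satisfy $\beta_{k+1}-\beta_k=\log(\alpha/|f_k|)$ whenever $d_k=3$. Let
$$0<\theta<\theta_*:=\min\big(\{1\}\cup\{d_k-3:d_k>3\}\big).$$
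Then there are a $K$-cluster $u$ and functions $x_k,c_k$ such that
$$\Big\|u(t)-\sum_k\sigma_kc_k^{1/4}Q\big(c_k^{1/2}(\cdot-x_k)\big)\Big\|_{H^1}\lesssim t^{-3/2},\qquad |c_k-1|\lesssim t^{-1},$$
$$x_k(t)=t+a_k\log t+\beta_k+O(t^{-\theta}).$$

**Theorem 2 (necessity).** If a cluster with signs $\sigma$ has logarithmic gaps $d$, then $(\sigma,d)$ is admissible and $x_k=t+a_k\log t+o(\log t)$.

**Theorem 3 (obstructions for arbitrary trajectories).** There is no cluster with $\sigma_1=\sigma_2$. There is no cluster with $s_K=0$ and $s_1\cdots s_{K-1}\neq0$.

**Corollary 4.** There is no $2$-cluster. For every $K\ge3$ there is a $K$-cluster with logarithmic gaps. For $K=3$, the only signs and logarithmic gaps that occur are $\pm(+,-,-)$ and $(3,3)$.

*Proof.* The first claim follows from Theorem 3.

For an admissible pair, $F_K(a)=0$ forces $f_1=a_1<0$. So $d_1=3$ and $\tau_1=-1$. Then $f_2=3$, so $d_2=3$ and $\tau_2=1$. This proves the last claim.

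For existence, put $S_k=\sum_{j=1}^{k-1}(s_k-s_j)^2$. If $K$ is odd, take all $d_k=3$ and $s_k=\sin(k\pi/2)$, that is, $\sigma=(+,-,-,+,+,-,-,\dots)$. Then
$$\tau_k=(-1)^k,\qquad S_{4n+1}=6n,\qquad S_{4n+3}=6n+5,\qquad a_1=-3S_K.$$
Thus $f_k=3(S_k-S_K)<0$ for odd $k<K$, and $f_k=3S_k>0$ for even $k$. The pair is admissible.

If $K\ge4$ is even, take this configuration for $K-1$, so that $f_{K-1}=0$, and append $\sigma_K=\sigma_{K-1}$. Then $F_K(a)=0$ holds for $d_{K-1}=3+12S_{K-1}-3S_K$. If $K=4n+2$, then $S_K=18n+1$ and $d_{K-1}=18n$. If $K=4n+4$, then $S_K=18n+14$ and $d_{K-1}=18n+21$. In both cases $d_{K-1}>3$. ∎

For $K=3$ we have $a=(-15,-12,-9)$ and $f=(-15,3,0)$. So Theorem 1 contains the theorem of [6], with $1/16$ replaced by any $\theta<1$. One sign pattern can carry different dynamics: $(+,-,-,-)$ is admissible with both $d=(3,3,3)$ and $d=(3,3,21)$. We do not claim uniqueness, nor that every cluster has logarithmic gaps.

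### Method

We show that the positions approximately obey
$$\frac{d^3}{dt^3}F_k(x)=2\alpha\tau_ke^{-(x_{k+1}-x_k)}\quad(k<K),\qquad \frac{d^3}{dt^3}F_K(x)=0 .$$
In general $F^{-1}$ is not bidiagonal, so a soliton also responds to non-adjacent gaps on its left. The ansatz of [6] allows only adjacent gaps, which is why it finds a single configuration.

As in Jendrej [3], we use conservation laws and corrected parameters in place of an approximate solution. The mass monotonicity, the virial estimate, its combination with a weighted energy, and the test function $\rho$ below come from Martel–Merle and Martel–Merle–Raphaël [8, 9]. The function $\rho$ is also used in [6]. The compactness and shooting arguments follow [7, 2].

## 2. Modulation equations

Write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|$ for the $H^1$ norm. Let $\Lambda=\frac12+y\partial_y$ and $\mathcal L=-\partial_y^2+1-5Q^4$. Then
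$$\mathcal LQ'=0,\qquad \mathcal L\Lambda Q=-2Q,\qquad (Q,\Lambda Q)=0,\qquad \int\Lambda Q=-2m_0.$$
Let $\mathcal Y$ be the space of smooth functions each of whose derivatives is bounded by a polynomial times $e^{-|y|}$. We use two known facts.

**(A)** Equation (1.1) is locally well-posed in $H^s$ for $s>0$, with a time of existence depending only on the norm, continuous dependence and persistence of regularity [4]. For $H^1$ solutions, $\int u^2$ and $E(u)=\int(\frac12u_x^2-\frac16u^6)$ are conserved.

**(B)** Each of the quadratic forms
$$(\mathcal Lv,v),\qquad \mathcal B(v)=\int\big(3v_y^2+v^2-5Q^4v^2+20yQ'Q^3v^2\big)$$
is at least $c\|v\|^2-C[(v,Q)^2+(v,\Lambda Q)^2+(v,y\Lambda Q)^2]$ on $H^1$, for some $c>0$. See [1, Lemma 2.2] and [8, Proposition 4].

### Decomposition

We work with $w(t,y)=u(t,y+t)$, which solves $w_t=(-w_{yy}+w-w^5)_y$. For $z,\nu\in\mathbb R^K$ put $c_k=1+\nu_k$, $r_k=z_{k+1}-z_k$, $r=\min r_k$ and
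$$\Theta_kv=\sigma_kc_k^{1/4}v\big(c_k^{1/2}(y-z_k)\big),\qquad R_k=\Theta_kQ,\qquad R=\sum_kR_k.$$
We say that $w$ is *$\delta$-close* if
$$w=R+\varepsilon,\qquad(\varepsilon,\Theta_k\Lambda Q)=(\varepsilon,\Theta_k(y\Lambda Q))=0\quad\text{for all }k,\tag{2.1}$$
with $r>0$ and $\|\varepsilon\|+|\nu|+1/r\le\delta$.

The matrix of products of $(\Lambda Q,Q')$ with $(\Lambda Q,y\Lambda Q)$ is a positive multiple of the identity. So the implicit function theorem gives a unique such decomposition near any well-separated sum $\sum\sigma_kQ(\cdot-z_k^0)$. Along a solution, $(z,\nu)$ is $C^1$.

In Sections 2 and 3, $w$ is $\delta$-close on a time interval contained in $[3,\infty)$, and $\delta$ is small. Constants do not depend on the interval.

Let $\psi(y)=\frac1{2\pi}\operatorname{sech}(y/2)$ and $\phi(y)=\int_y^\infty\psi$. Then $\phi(-\infty)=1$, $|\psi'|\le\psi/2$ and $|\psi''|\le\psi/4$. Define
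$$D(b)=\int(\varepsilon_y^2+\varepsilon^2)\psi(y-b),\qquad \mathcal D=\sum_kD(z_k),\qquad m=|\dot z-\nu|+|\dot\nu|,$$
$$q_k=\tfrac12\big(e^{-\sqrt{c_k}\,r_k}+e^{-\sqrt{c_{k+1}}\,r_k}\big),\qquad q=\sum_{k<K}q_k,\qquad \hat q=\sum_{k<K}r_kq_k,$$
$$\xi=(|\nu|+\|\varepsilon\|+q^{1/2})\,q.$$
By convention, $q_K=\tau_K=0$ and $R_0=R_{K+1}=0$.

We have $|\partial_y^nR_k|\lesssim|R_k|\lesssim e^{-\sqrt{c_k}|y-z_k|}$ and $e^{-1.01r}\lesssim q\lesssim e^{-0.99r}$. For $v\in\mathcal Y$ we have $|\Theta_kv|\lesssim e^{-0.9|y-z_k|}$. Hence, for $v,\tilde v\in\mathcal Y$ and $i\ne j$,
$$|(\varepsilon,\Theta_kv)|\lesssim\mathcal D^{1/2},\qquad \hat q+\int|\Theta_iv\,\Theta_j\tilde v|\lesssim q^{3/4},\qquad |R_iR_j|\lesssim q,\qquad \int|R_iR_j|\lesssim\hat q .$$
The last integral is $O(q)$ if $|i-j|\ge2$.

Put
$$G=R^5-\sum_kR_k^5,\qquad N=(R+\varepsilon)^5-R^5,\qquad g=-\varepsilon_{yy}+\varepsilon-N.$$
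Then $|\partial_y^nG|\lesssim q\sum|R_k|^3$. Since $R_k''+R_k^5=c_kR_k$,
$$\varepsilon_t=(g-G)_y+M,\qquad M=\sum_kM_k,\qquad M_k=(\dot z_k-\nu_k)R_k'-\frac{\dot\nu_k}{2c_k}\Theta_k\Lambda Q.$$
Also $\partial_tR_k=-\nu_kR_k'-M_k$. For a test function $\zeta(t,y)$ and any $k$, it follows that
$$\frac d{dt}(\varepsilon,\zeta)=-(g+\nu_k\varepsilon-G,\zeta_y)+(M,\zeta)+(\varepsilon,\zeta_t+\nu_k\zeta_y).\tag{2.2}$$

For $v\in\mathcal Y$ we have $|(R^4-R_k^4)\Theta_kv|\lesssim q^{3/4}\sum_je^{-|y-z_j|}$. Together with $|N-5R^4\varepsilon|\lesssim\varepsilon^2$, this gives
$$(g+\nu_k\varepsilon,\Theta_kv)=c_k(\varepsilon,\Theta_k\mathcal Lv)+O(\mathcal D+q^{3/4}\mathcal D^{1/2}).\tag{2.3}$$
The error in (2.3) is both $O(\mathcal D+\xi)$ and $O(\delta\mathcal D^{1/2})$.

### Forces and energy

Define
$$p_k=(\varepsilon,R_k),\qquad P_k=\sum_{j\le k}p_j+\sum_{j<k}(R_j,R_{j+1})+\tfrac12(R_k,R_{k+1}).$$

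**Lemma 5.** We have $m\lesssim\mathcal D^{1/2}+q$ and $|\dot p|\lesssim\mathcal D+q$. Moreover,
$$\dot P_k=-\kappa\tau_kq_k+O(\mathcal D+\xi),\qquad 1\le k\le K.\tag{2.4}$$

*Proof.* Apply (2.2) to the functions in (2.1). This gives $m\lesssim\mathcal D^{1/2}+q+\delta m$, hence the first bound.

Next take $\zeta=R_k$. By (2.3), $\mathcal LQ'=0$ and $(M_k,R_k)=0$,
$$\dot p_k=(G,R_k')+O(\mathcal D+\xi).$$
In $GR_k'$, every monomial other than $5R_k^4R_jR_k'$ has degree at most $4$ in each soliton, so its integral is $O(q^2)$. The terms with $|j-k|\geq 2$ contribute $O(q^{3/2})$. Put $A_k=(R_k^5,R_{k+1}')$ and $B_k=(R_{k+1}^5,R_k')$. Then
$$\dot p_k=-A_k-B_{k-1}+O(\mathcal D+\xi).$$
Using $\nu_kR_k=R_k''-R_k+R_k^5$, we also find
$$\frac d{dt}(R_k,R_{k+1})=(\nu_kR_k,R_{k+1}')+(R_k',\nu_{k+1}R_{k+1})+O(mq^{3/4})=A_k+B_k+O(\mathcal D+\xi).$$
Therefore $\dot P_k=\frac12(B_k-A_k)+O(\mathcal D+\xi)$.

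Finally, $Q'$ is odd and $Q'(y)=12^{1/4}e^y+O(e^{2y})$ on $\mathbb R$. Hence
$$A_k=\kappa\tau_ke^{-\sqrt{c_{k+1}}\,r_k}+O(\xi),\qquad B_k=-\kappa\tau_ke^{-\sqrt{c_k}\,r_k}+O(\xi).\qquad∎$$

**Lemma 6.** The conserved quantity $H=E(w)+\frac12\int w^2-\frac K2\int Q^2$ satisfies
$$H=\tfrac12\int(\varepsilon_y^2+\varepsilon^2-5R^4\varepsilon^2)-\sum_k\nu_kp_k+O(q+|\nu|\hat q+\|\varepsilon\|^3).\tag{2.5}$$
Consequently,
$$c\|\varepsilon\|^2\le H+\sum_k\nu_kp_k+C(|p|^2+q+|\nu|\hat q).\tag{2.6}$$

*Proof.* We have $E(R_k)=0$ and $\int R_k^2=\int Q^2$. So the value of $H$ at $R$ is
$$\sum_{i<j}(R_i^5-\nu_iR_i,R_j)+O(q)=O(q+|\nu|\hat q).$$
Its gradient at $R$ is $-\sum\nu_kR_k-G$. Taylor's formula gives (2.5).

Take a partition $\sum\chi_k^2=1$ with $\chi_k=1$ for $|y-z_k|\le r/4$ and $|\chi_k'|\lesssim1/r$. Up to $O(\delta\|\varepsilon\|^2)$, the integral in (2.5) is $\sum(\mathcal Lv_k,v_k)$, where $v_k=(\chi_k\varepsilon)(\cdot+z_k)$. Now (B) and (2.1) give (2.6). ∎

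### Velocities

For the next lemma we assume one of the following:

- the interval is $[t_0,\infty)$ and $\|\varepsilon(t)\|\to0$;
- the interval has a right endpoint $T$, and $|\varepsilon(T,y)|\le\sum_ke^{-|y-z_k(T)|/2}$.

Let $\rho(y)=-\frac1{2m_0}\int_y^\infty\Lambda Q$. Then $\rho(-\infty)=1$, $\rho(\infty)=0$, and $\rho-\frac12$ is odd. Put
$$\rho_k=\rho\big(c_k^{1/2}(y-z_k)\big),\qquad\lambda_k=4(1-c_k^{-1/4})=\nu_k+O(\nu_k^2),\qquad\gamma=2/m_0^2,$$
$$V_k=F_k(\lambda)-\frac2{m_0}\sum_{j\le k}\sigma_j(\varepsilon,\rho_j),\qquad\Phi=\sum_k|(\varepsilon,\rho_k)|,\qquad \ell=z_K-z_1+\log t.$$
Note that $\gamma\kappa=2\alpha$.

**Lemma 7.** These integrals converge, and
$$\Phi\lesssim\int_{z_1-40\log t}^{z_K+40\log t}|\varepsilon|\,dy+t^{-10}\lesssim\|\varepsilon\|\ell^{1/2}+t^{-10},\tag{2.7}$$
$$\dot V_k=-\gamma\sum_{j\le k}c_j^{5/4}p_j+O(\mathcal D+q).\tag{2.8}$$

*Proof.* Fix $t$ and $h\ge0$. For $s\ge t$ put $b(s)=z_1(t)-h-(s-t)/4$. Since $|\dot z|\lesssim\delta$, we have $z_1(s)-b(s)\ge h+(s-t)/8$. With $\phi$ and $\psi$ evaluated at $y-b(s)$, Kato's identity gives
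$$\frac d{ds}\int w^2\phi=\int\big(3w_y^2+\tfrac34w^2-\tfrac53w^6\big)\psi-\int w^2\psi''\ge-C\int R^4\psi\ge-Ce^{-h/2-(s-t)/16}.$$
At $s=T$, or as $s\to\infty$, we have $\int w^2\phi\lesssim e^{-h/2}$. Integrating in $s$ gives $\int_{y<z_1-h}\varepsilon^2\lesssim e^{-h/2}$ at time $t$. Hence $\int_{y<z_1-h}|\varepsilon|\lesssim e^{-h/4}$. Since $\rho$ decays exponentially on the right, (2.7) follows.

We may now use (2.2) with $\zeta=\rho_k$, by cutting off at $-\infty$ and passing to the limit. We have $\partial_y\rho_k=\frac{\sigma_kc_k^{1/4}}{2m_0}\Theta_k\Lambda Q$. By (2.3), the first term in (2.2) is $\sigma_kc_k^{5/4}p_k/m_0+O(\mathcal D+q)$. The last term is $O(m\mathcal D^{1/2})$.

Since $\int R_j=m_0\sigma_j(4-\lambda_j)$, we have $\int M_j=m_0\sigma_j\dot\lambda_j$. Up to $O(mq^{3/4})$, the product $(M_j,\rho_k)$ equals $\int M_j$ for $j<k$ and $0$ for $j>k$. Parity and $(Q,\Lambda Q)=0$ give $(M_k,\rho_k)=\frac12\int M_k$. Thus
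$$\frac d{dt}(\varepsilon,\rho_k)=\frac{\sigma_kc_k^{5/4}}{m_0}p_k+m_0\Big(\tfrac12\sigma_k\dot\lambda_k+\sum_{j<k}\sigma_j\dot\lambda_j\Big)+O(\mathcal D+q).$$
Multiply by $-2\sigma_k/m_0$ and sum to obtain (2.8). ∎

## 3. A space-time estimate

**Proposition 8.** For all $t_1<t_2$ in the interval and all $h\in\mathbb R$,
$$\int_{t_1}^{t_2}\big(\mathcal D+D(z_1+h)\big)\,dt\lesssim\sum_{i=1,2}\big(\|\varepsilon\|^2+|\nu||p|\big)(t_i)+\int_{t_1}^{t_2}\xi\,dt,$$
with a constant independent of $h$.

*Proof.* By (A) and density we may assume that $w$ is smooth. Let $B$ be large, and then let $\delta$ be small depending on $B$. In this proof, a constant depends on $B$ only when indicated. Put
$$\mathcal D_B=\sum_k\big(D(z_k-B)+D(z_k+B)\big).$$
Write $X\preceq X'$ if
$$X\le CX'+\dot W+C_B(\delta\mathcal D+\xi)\quad\text{for some $W$ with}\quad|W|\le C_B(\|\varepsilon\|^2+|\nu||p|).$$

For a given $k$, write $Y=y-z_k$. Let $\chi=\chi(Y)$ be an even cutoff, equal to $1$ for $|Y|\le B$ and to $0$ for $|Y|\ge B+1$, with derivatives bounded independently of $B$. Observe that
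$$\int_{B\le|Y|\le B+1}(\varepsilon_y^2+\varepsilon^2)+\int_{|Y|\ge B}(\varepsilon_y^2+\varepsilon^2)\psi(Y)\lesssim\mathcal D_B.\tag{3.1}$$

**Step 1: $\mathcal D_B\preceq e^{-B/2}\mathcal D$.** Let $b=z_k+h$ and $\vartheta=\max_je^{-|b-z_j|/2}$. Evaluate $\phi$ and $\psi$ at $y-b$. Set
$$\mathcal E=\int\mathsf e\,\phi,\qquad \mathsf e=\tfrac12\varepsilon_y^2+\tfrac12\varepsilon^2-\tfrac16\big((R+\varepsilon)^6-R^6-6R^5\varepsilon\big).$$
Then
$$\dot{\mathcal E}=\int(g\phi+\varepsilon_y\psi)(g_y-G_y+M)-\int R_t(N-5R^4\varepsilon)\phi+\dot b\int\mathsf e\,\psi .$$
The last two terms are $O(\delta\mathcal D+\delta D(b))$. After integration by parts, the term containing $G_y$ is $O(q\|\varepsilon\|)$.

The term containing $g_y$ equals $\frac12\int g^2\psi-\int g(\varepsilon_y\psi)_y$. With $N$ omitted from $g$, this is
$$\tfrac12\int(3\varepsilon_{yy}^2+4\varepsilon_y^2+\varepsilon^2)\psi-\tfrac12\int(\varepsilon_y^2+\varepsilon^2)\psi''\ \ge\ \tfrac38\int(\varepsilon_{yy}^2+\varepsilon_y^2+\varepsilon^2)\psi.$$
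Restoring $N$ costs at most $\frac1{16}\int(\varepsilon_{yy}^2+\varepsilon_y^2+\varepsilon^2)\psi+C\int N^2\psi$. Since $|N|\lesssim(R^4+\varepsilon^4)|\varepsilon|$, we have $\int N^2\psi\lesssim\vartheta\mathcal D+\delta D(b)$.

The term containing $M_j$ equals $\int(\varepsilon_y\partial_yM_j+(\varepsilon-N)M_j)\phi$. Since $|\phi-\mathbf 1_{z_j<b}|\lesssim\vartheta e^{|y-z_j|/2}$, it is
$$\mathbf 1_{z_j<b}(g,M_j)+O(\vartheta m\mathcal D^{1/2}).$$
By (2.3), $(g,M_j)=\dot\nu_jp_j+O(\delta m\mathcal D^{1/2})$. Altogether,
$$\dot{\mathcal E}\ge\tfrac14D(b)+\sum_{j:\,z_j<b}\dot\nu_jp_j-C(\vartheta+\delta)\mathcal D-C\xi.\tag{3.2}$$
By Lemma 5, $\dot\nu_jp_j=\frac d{dt}(\nu_jp_j)+O(\delta\mathcal D+\xi)$. For $h=\pm B$, the set of indices in the sum is constant in time and $\vartheta=e^{-B/2}$. This proves Step 1.

**Step 2: $|p|^2\preceq\mathcal D_B+e^{-B}\mathcal D$.** Use (2.2) with $\zeta=\chi\,(\rho_k-\frac12)$, which is odd in $Y$. The function $\zeta_y-\partial_y\rho_k$ is supported in $|Y|\ge B$. By (3.1), its product with $g+\nu_k\varepsilon$ is $O(\mathcal D_B^{1/2})$. Also
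$$(\Theta_k\Lambda Q,\zeta)=0,\qquad (R_k',\zeta)=-(R_k,\zeta_y-\partial_y\rho_k)=O(e^{-B/2}).$$
Using (2.3) as in Lemma 7, we obtain
$$\frac d{dt}(\varepsilon,\zeta)=\frac{\sigma_kp_k}{m_0}+O\big(\mathcal D_B^{1/2}+e^{-B/2}\mathcal D^{1/2}\big)+O_B(\delta\mathcal D^{1/2}+q).$$
Now differentiate $W=\sigma_kp_k(\varepsilon,\zeta)$. By Lemma 5, $\dot p_k(\varepsilon,\zeta)=O_B(\delta\mathcal D+\xi)$. Young's inequality gives Step 2.

**Step 3: $\mathcal D\preceq|p|^2+B\mathcal D_B$.** Let $\Psi=Y\chi$. On its support, $N=5Q^4\varepsilon+O_B(\delta|\varepsilon|)$, where $Q=Q(Y)$. Integration by parts gives
$$-\frac d{dt}\int\varepsilon^2\Psi=\int\Big[(3\varepsilon_y^2+\varepsilon^2-5Q^4\varepsilon^2)\Psi'+20Q^3Q'\Psi\varepsilon^2-\varepsilon^2\Psi'''\Big]-2(\varepsilon\Psi,M_k)+O_B(\delta\mathcal D+\xi).$$
The integral on the right equals $\mathcal B(\chi\varepsilon)+O(B\mathcal D_B)$, in the variable $Y$. By (B), (2.1) and (3.1),
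$$\mathcal B(\chi\varepsilon)\ge c\|\chi\varepsilon\|^2-C(p_k^2+\mathcal D_B+\delta\mathcal D).$$
The conditions (2.1) give $(\varepsilon,YM_k)=-\frac12(\dot z_k-\nu_k)p_k$. Hence
$$|(\varepsilon\Psi,M_k)|\lesssim m(|p_k|+\mathcal D_B^{1/2})\lesssim\mathcal D^{1/2}(|p_k|+\mathcal D_B^{1/2})+\xi.$$
Finally, $D(z_k)\lesssim\|\chi\varepsilon\|^2+\mathcal D_B$. Summing over $k$ and using Young's inequality gives Step 3.

**Conclusion.** The three steps give $\mathcal D\preceq Be^{-B/2}\mathcal D$. Fix $B$ large, then $\delta$ small, and integrate. This bounds $\int\mathcal D$. For arbitrary $h$, (3.2) gives $\frac14D(b)\le\dot{\mathcal E}+C(\mathcal D+\xi)$, which bounds $\int D(z_1+h)$. ∎

From now on $\delta$ is fixed.

## 4. Proof of Theorem 1

Let $z^*=a\log t+\beta$, and consider the vector
$$X=(X^1,X^2,X^3)=(z-z^*,\ tV-f,\ \gamma t^2P-f)\in\mathbb R^{3K}.$$
Define a linear map $A$ by
$$AX=\Big(F^{-1}X^2,\ \ X^2-X^3,\ \ \big(2X^3_k+2f_k(X^1_{k+1}-X^1_k)\big)_k\Big).$$
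For $k=K$ the term containing $f_K=0$ is omitted.

After increasing $\theta$ slightly, we may assume that $A+\theta$ has no eigenvalue with zero real part. Split $\mathbb R^{3K}=U_+\oplus U_-$ into invariant subspaces according to the sign of the real part. Choose a Euclidean structure in which they are orthogonal and
$$\pm\langle(A+\theta)Z,Z\rangle\ge c|Z|^2\qquad(Z\in U_\pm).\tag{4.1}$$
Fix $\theta'$ with $\theta<\theta'<\min(2\theta,\theta_*)$.

### Final data

Let $T>t_0\gg1$. Let $Z_0\in U_-$ with $|Z_0|\le1$, and put $X_0=T^{-\theta}Z_0$. Constants below do not depend on $t_0$, $T$ or $Z_0$. Define $z(T)$, $\nu(T)$ and $b\in\mathbb R^K$ by
$$z(T)=z^*(T)+X_0^1,\qquad T\,F(\nu(T))=f+X_0^2,\qquad \gamma T^2(Q,Q)\sum_{j\le k}b_j=f_k+X_{0,k}^3 .$$
Let $\varepsilon(T)$ be the $L^2$ projection of $\sum b_kR_k$ onto the space defined by the orthogonality conditions (2.1). Solve backwards from $w(T)=R(T)+\varepsilon(T)$.

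At time $T$ we have $|\nu|\lesssim T^{-1}$, $|b|\lesssim T^{-2}$ and $q\lesssim T^{-3}$. The projection adds multiples of the functions in (2.1), with coefficients $O(|b|q^{3/4})$. So Lemma 7 applies, and $\Phi(T)\lesssim T^{-2}$. The definitions and (2.5) give
$$X(T)=X_0+O(T^{-1}\log T),\qquad H=O(T^{-3}).$$

### Bootstrap

Call $[t_1,T]\subset[t_0,T]$ *good* if $w$ exists and is $\delta$-close on it, with $|X|\le3t^{-\theta}$. Put
$$\hat X(t)=X_0-\int_t^TAX(s)\frac{ds}s .$$
We claim that on a good interval
$$\|\varepsilon\|\lesssim t^{-3/2},\qquad|\nu|\lesssim t^{-1},\qquad|X-\hat X|\lesssim t^{-\theta'}.\tag{4.2}$$

Indeed, $r\ge3\log t-C$ and $\ell\lesssim\log t$. So $\hat q\lesssim t^{-2.9}$ and $|p|\lesssim t^{-2}$. By (2.7),
$$|\nu|\lesssim|V|+\Phi\lesssim t^{-1}+\|\varepsilon\|(\log t)^{1/2}.$$
Inserting this in (2.6) gives $\|\varepsilon\|^2\lesssim t^{-3}+q$. Hence $|\nu|\lesssim t^{-1}$, and then $q_k=e^{-r_k}(1+O(t^{-1}\log t))$. Thus $q\lesssim t^{-3}$, $\|\varepsilon\|\lesssim t^{-3/2}$ and $\xi\lesssim t^{-4}$. Proposition 8 now gives, uniformly in $h$,
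$$\int_t^T\big(\mathcal D+D(z_1+h)\big)\lesssim t^{-3}.\tag{4.3}$$

If $d_k=3$, admissibility and the choice of $\beta$ give
$$\alpha\tau_kt^3e^{-r_k}=f_ke^{-(X^1_{k+1}-X^1_k)}=f_k-f_k(X^1_{k+1}-X^1_k)+O(t^{-2\theta}).$$
If $d_k>3$, then $f_k=0$ and $t^3e^{-r_k}\lesssim t^{-\theta_*}$. Therefore Lemmas 5 and 7 yield
$$\dot X=t^{-1}AX+\mathcal R,\qquad|\mathcal R|\lesssim\mathcal D^{1/2}+\Phi+t^2\mathcal D+t^{-1-\theta'}.$$
By (2.7),
$$\Phi\lesssim\int_{|h|\le C\log t}D(z_1+h)^{1/2}\,dh+t^{-10}.$$
So (4.3) and the Cauchy–Schwarz inequality give
$$\int_t^{\min(2t,T)}|\mathcal R|\lesssim t^{-1}\log t+t^{-\theta'}\lesssim t^{-\theta'}.$$
Since $X-\hat X=X(T)-X_0-\int_t^T\mathcal R$, a dyadic summation proves (4.2).

### Shooting

Let $Z=t^\theta\hat X=Z_++Z_-$, with $Z_\pm\in U_\pm$. On a good interval,
$$t\dot Z=(A+\theta)Z+O(t^{\theta-\theta'}),\qquad Z(T)=Z_0.$$
Fix $t_0$ large. By (4.1), $\pm\frac d{dt}|Z_\pm|^2>0$ whenever $|Z_\pm|=1$. Since $Z_+(T)=0$, it follows that $|Z_+|<1$ on every good interval.

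As long as $|Z_-|\le1$, (4.2) shows that $|X|\le2t^{-\theta}$ and that $w$ is $\delta/2$-close. The good interval then extends to the left. Hence either $[t_0,T]$ is good, or there is a largest time $t_*\in(t_0,T]$ with $|Z_-(t_*)|=1$, and $[t_*,T]$ is good.

Suppose the second case holds for every $Z_0$. By transversality and continuous dependence, $Z_0\mapsto Z_-(t_*)$ is continuous. It is the identity on the unit sphere of $U_-$. It is therefore a retraction of the ball onto the sphere, which is impossible. So $[t_0,T]$ is good for some $Z_0$. If $U_-=\{0\}$, the second case cannot occur at all.

### Passage to the limit

Take $T_n\to\infty$, and let $w_n$ be the solutions just obtained. They are uniformly bounded in $H^1$.

Given $\eta>0$, (4.2) provides $t_\eta$ and $L_0$ such that $\int_{|y|>L_0}w_n^2(t_\eta)\le\eta$ for all large $n$. Let $\chi_0$ be a smooth cutoff that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Kato's identity gives
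$$\Big|\frac d{dt}\int w_n^2\chi_0(y/L)\Big|\lesssim 1/L.$$
So $\int_{|y|>2L}w_n^2(t_0)\le2\eta$ for $L$ large. Hence a subsequence of $w_n(t_0)$ converges in $H^{1/2}$ to an element of $H^1$.

Let $w$ be the solution with this datum. By (A) and the uniform bounds, $w\in C([t_0,\infty),H^1)$ and $w_n(t)\rightharpoonup w(t)$ in $H^1$ for each $t$. The parameters $(z,\nu)$ of $w_n$ are uniformly Lipschitz, so a subsequence converges locally uniformly. The bounds on $\varepsilon$, $\nu$ and $z-z^*$ pass to the limit. Theorem 1 follows with $x_k=t+z_k$. ∎

## 5. Arbitrary clusters

Let $u$ be any cluster. For $t_0$ large, $w$ is $\delta$-close on $[t_0,\infty)$. We have $z_k=x_k-t+o(1)$, and $\|\varepsilon\|$, $\nu$, $q$, $\dot z$ all tend to $0$. Hence
$$\ell=o(t),\qquad\xi=o(q),\qquad q=o(\hat q),\qquad\hat q\le\ell q.$$
The conservation laws give $H=0$ and $\int w^2=K\int Q^2$. Expanding the second identity gives
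$$|P_K|\lesssim\|\varepsilon\|^2+q.\tag{5.1}$$
Put $\Pi=|P|+\hat q$ and $\Gamma=\mathcal D+q$. By Section 2,
$$|p|\lesssim\Pi\lesssim\Gamma^{1/2},\qquad m\lesssim\Gamma^{1/2},\qquad|\dot P|\lesssim\Gamma,\qquad|\dot V|\lesssim\Pi+\Gamma,\qquad\|\varepsilon\|^2+|\nu||p|=o(\Pi).\tag{5.2}$$

**Lemma 9.** The functions $\Pi$ and $t\Gamma$ are integrable on $[t_0,\infty)$, and $V\to0$. With $I_k(t)=\int_t^\infty q_k$ and $I=\sum I_k$, we have
$$\int_t^\infty\Gamma\lesssim\Pi\lesssim I+\hat q,\qquad \dot V_k=-2\alpha\tau_kI_k+o(I)+O(\hat q+\mathcal D).\tag{5.3}$$

*Proof.* Multiply (2.4) by $\tau_k$, sum and integrate. Proposition 8 gives $\int_{t_0}^tq\lesssim1+\int_{t_0}^t\xi$. Since $\xi=o(q)$, both $q$ and $\mathcal D$ are integrable.

Proposition 8 and (5.2) then give $\int_t^\infty\mathcal D=o(\Pi+I)$. By (2.4),
$$P_k=\kappa\tau_kI_k+o(\Pi+I).$$
So $\Pi$ is comparable to $I+\hat q$. Together with (2.8), this proves (5.3).

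Integration by parts gives $\int_{t_0}^tsq\,ds\le C+\int_{t_0}^tI$, and we have $\hat q=o(tq)$. Suppose that $I$ is not integrable. Then $\int_{t_0}^t\hat q=o\big(\int_{t_0}^tI\big)$. Integrate $-\sum\tau_k\dot V_k$ and use (5.3), (2.7) and (5.2). For large $t$ this gives
$$\mathcal A(t):=\int_{t_0}^t\Pi\lesssim\int_{t_0}^tI\lesssim1+|V(t)|\lesssim1+(t\,\Pi(t))^{1/2}.$$
Since $\mathcal A\to\infty$, we get $\dot{\mathcal A}/\mathcal A^2\gtrsim1/t$. This is impossible, because the left side is integrable at infinity.

So $I$ is integrable, and hence so are $tq$, $\hat q$ and $\Pi$. By (5.3), $t\Gamma$ is integrable. By (5.2), $V$ has a limit. Along some sequence of times $t\Pi\to0$, and along that sequence $\Phi\to0$. So the limit is $0$. ∎

Enlarge $t_0$ so that $V$ is small on $[t_0,\infty)$. Define
$$J_k(t)=\int_{t_0}^t\int_s^\infty I_k(s')\,ds'\,ds,\qquad J=\sum_kJ_k.$$
These functions are nonnegative and nondecreasing, and $J_K=0$.

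**Proposition 10.** Let $T_n\to\infty$ and $\ell_n$ satisfy
$$\ell(t)\le\ell_n\max(1,t/T_n)\qquad\text{for all }t\ge t_0.\tag{5.4}$$
Then:

1. $\displaystyle\eta_n:=\max_k\max_{[t_0,T_n]}|F_k(z)-2\alpha\tau_kJ_k|=o\big(J(T_n)+\ell_n\big)$.
2. If $s_K=0$, then $\displaystyle\max_{[t_0,T_n]}\sum_{j<K}s_j^2r_j=o(\ell_n)$.

*Proof.* Note that $\ell_n\ge\log T_n$. Call a function $h(t)$ *negligible* if $\int_{t_0}^{T_n}|h|=o(\ell_n)$.

For $h\in L^1$, (5.4) and dominated convergence give
$$\int_{t_0}^\infty\min(1,T_n/t)\,\ell\,|h|\,dt=o(\ell_n).$$
By Lemma 9 and Fubini's theorem, the functions $\ell|\dot V|$ and
$$\Omega(t)=\ell(t)\Pi(t)+\int_t^\infty\ell\,\Gamma$$
are therefore negligible. So is $\Gamma^{1/2}$, because $\int_{t_0}^{T_n}\Gamma^{1/2}\le(\log T_n\int t\Gamma)^{1/2}$.

**Step 1: $\Phi$ is negligible.** Let $\omega$ be a smooth function near $0$. Summation by parts gives
$$\sum_k\omega(\nu_k)p_k=\omega(\nu_K)P_K-\mathcal S_\omega+O(\hat q),\qquad \mathcal S_\omega=\sum_{k<K}\big(\omega(\nu_{k+1})-\omega(\nu_k)\big)P_k.\tag{5.5}$$
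Write $\mathcal S_\omega=\sum b_k(\nu_{k+1}-\nu_k)$, where $b_k$ is $P_k$ times a divided difference of $\omega$. By (5.2),
$$|b_k|\lesssim\Pi,\qquad |\dot b_k|\lesssim\Gamma,\qquad \nu_{k+1}-\nu_k=\dot r_k+O(\Gamma^{1/2}).$$
Thus $\mathcal S_\omega=\frac d{dt}\sum b_kr_k+O(\ell\Gamma)$. The function $\mathcal S_\omega$ is integrable, and $\ell\Pi\to0$ along a sequence of times. Hence
$$\Big|\int_t^\infty \mathcal S_\omega\Big|\lesssim\Omega(t).\tag{5.6}$$

Take $\omega(\nu)=\nu$. By (2.6), (5.1) and (5.5), we have $c\|\varepsilon\|^2\le-\mathcal S_\omega+C\ell\Gamma$. Therefore
$$\int_t^\infty\|\varepsilon\|^2\lesssim\Omega(t).\tag{5.7}$$
Integrating gives $\int_{t_0}^{T_n}t\|\varepsilon\|^2=o(\ell_n)$. Then (2.7) yields
$$\int_{t_0}^{T_n}\Phi\lesssim1+\Big(\ell_n\log T_n\int_{t_0}^{T_n}t\|\varepsilon\|^2\Big)^{1/2}=o(\ell_n).$$

**Step 2: proof of (1).** Integrating (5.3) from infinity gives
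$$V_k=2\alpha\tau_k\dot J_k+o(\dot J)+O(\Omega).$$
We also have $F(\lambda)=V+O(\Phi)$ and $\dot z=\lambda+o(|\lambda|)+O(\Gamma^{1/2})$. So $F_k(\dot z)-2\alpha\tau_k\dot J_k$ is $o(\dot J)$ plus a negligible function. Integration proves (1).

**Step 3: proof of (2).** Use (2.8) with $k=K$, and (5.5) with $\omega(\nu)=(1+\nu)^{5/4}$. By (5.1),
$$\dot V_K=\gamma \mathcal S_\omega+O(\|\varepsilon\|^2+\ell\Gamma).$$
By (5.6) and (5.7), $|V_K|\lesssim\Omega$. Since $s_K=0$, it follows that
$$F_K(\lambda)=\sum_{j<K}s_j^2(\lambda_{j+1}-\lambda_j)$$
is negligible.

Write $\lambda_{j+1}-\lambda_j=\Delta(\lambda_j,\lambda_{j+1})(\nu_{j+1}-\nu_j)$, where $\Delta$ is smooth and $\Delta(0,0)=1$. Put $\tilde\lambda=F^{-1}V=\lambda+O(\Phi)$ and $\Delta_j=\Delta(\tilde\lambda_j,\tilde\lambda_{j+1})\ge\frac12$. Then
$$\lambda_{j+1}-\lambda_j=\frac d{dt}(\Delta_jr_j)+O\big(\Phi+\Gamma^{1/2}+\ell|\dot V|\big).$$
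So $\frac d{dt}\sum s_j^2\Delta_jr_j$ is negligible, which proves (2). ∎

### Proof of Theorem 2

Here $\ell\lesssim\log t$. So (5.4) holds for every sequence $T_n\to\infty$, with $\ell_n=C\log T_n$. If $s_K=0$, part (2) would give $r_1=o(\log t)$, contradicting $d_1>0$. Thus $s_K\neq0$.

Part (1) gives
$$F_k(z)=2\alpha\tau_kJ_k+o(J+\log t)\qquad(t\to\infty).$$
For $k=K$, this and (1.2) give $|z|\le C\log t+o(J)$. The other equations then give $J\lesssim\log t$. Hence $F_K(z)=o(\log t)$, and therefore
$$z=a\log t+o(\log t),\qquad \frac{2\alpha J_k(t)}{\log t}\to\tau_kf_k\quad(k<K).\tag{5.8}$$

We have $q_k=t^{-d_k+o(1)}$. If $d_k<3$, then $J_k$ grows at least like a power of $t$, contradicting (5.8). If $d_k>3$, then $J_k$ is bounded, so $f_k=0$.

It remains to treat $d_k=3$. Since all $d_j\ge3$, (5.3) gives $\Pi\le t^{-2+o(1)}$. By (5.2), (5.3) and (2.7),
$$|\nu|\lesssim|V|+\Phi\le t^{-1+o(1)}.$$
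So $q_k$ is comparable to $e^{-r_k}$, and hence to $t^{-3}$. Then $J_k\gtrsim\log t$ for large $t$, and (5.8) gives $\tau_kf_k>0$. ∎

### Proof of Theorem 3

Let $\bar\ell(t)=\max_{[t_0,t]}\ell$, which is $o(t)$. Let $T_n$ maximize $\bar\ell(t)/t$ on $[t_0+n,\infty)$, and put $\ell_n=\bar\ell(T_n)$. Then (5.4) holds.

It suffices to prove that
$$\max_{[t_0,T_n]}r_j=o(\ell_n)\qquad\text{for }1\le j<K.\tag{5.9}$$
Indeed, (5.9) gives $\ell_n\le\log T_n+o(\ell_n)$. So $r_j=o(\log T_n)$ uniformly on $[t_0,T_n]$, and $q\ge T_n^{-1/2}$ there for large $n$. This contradicts the integrability of $q$.

If $s_K=0$ and $s_1\cdots s_{K-1}\ne0$, then (5.9) is part (2) of Proposition 10.

Now let $\sigma_1=\sigma_2$, and put $r_0=z_1=F_1(z)$. Since $\tau_1=1$, we have $r_0\ge-\eta_n$ on $[t_0,T_n]$. Given $0\le j<K$, let $k>j$ be the first index with $k=K$ or $\tau_k=-1$. Then $\sigma_{j+1}=\dots=\sigma_k$, so $s_k\ne s_j$. By the definition of $\eta_n$,
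$$\sum_{i=0}^{k-1}(s_k-s_i)^2r_i=F_k(z)\le\eta_n\qquad\text{on }[t_0,T_n].$$
Since $r_i>0$ for $i\ge1$, this gives $r_j\lesssim\eta_n$.

Thus $|z|\lesssim\eta_n$ on $[t_0,T_n]$, and hence $J(T_n)\lesssim\eta_n$. Part (1) now gives $\eta_n=o(\ell_n)$, which proves (5.9). ∎
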